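\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hinv}{\overleftarrow{H}}
\newcommand{\Qinv}{\overleftarrow{Q}}
\newcommand{\dem}{\mathrm{dem}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\Split}{\textsc{Split}}

\title{Lipschitz Quasipartitions of Planar Digraphs:\\
A Short Proof without Layering or Region Growing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawarabayashi and Sidiropoulos proved that every $n$-vertex planar digraph has
$O(\log^2 n)$-Lipschitz random quasipartitions at every scale, and deduced that
its multi-commodity flow-cut gap is $O(\log^3 n)$. Their proof, and its
simplification by Chekuri and Jain, cut the graph into layers, apply a separator
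theorem to a contracted version of each layer, and grow a sequence of regions
along each separator path.

We give a short, self-contained proof of the same theorem. A parity argument
shows that if every vertex of a planar graph is joined to a root by an
\emph{arbitrary} walk, then three of the walks form a balanced separator. This
makes the layers and contractions unnecessary. In place of region growing we use
a binary search with uniformly random thresholds.
\end{abstract}

\section{Introduction}

The multi-commodity flow-cut gap measures how much is lost when a cut problem is
replaced by its linear programming relaxation. In general digraphs the loss is
polynomial in the number $n$ of vertices. Kawarabayashi and Sidiropoulos
\cite{KS} showed that in planar digraphs it is polylogarithmic. Their bounds come
from one theorem, which constructs random quasipartitions. In this paper we
reprove that theorem, with the same bound and with polynomial-time sampling, from
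three elementary lemmas.

\subsection{Flow-cut gaps in undirected graphs}

In undirected graphs the gap is $O(\log n)$ \cite{LR,LLR,AR}. In planar graphs it
is $O(1)$ for uniform demands \cite{KPR}, and Rao \cite{Rao} proved a bound of
$O(\sqrt{\log n})$ for general demands. A recent preprint \cite{OAI} announces a
constant bound for the latter case.

\subsection{Flow-cut gaps and cut problems in directed graphs}

Consider a digraph with edge capacities $c$ and terminal pairs $(s_i,t_i)$ with
demands $\dem(i)>0$. A set $F$ of edges \emph{separates} pair $i$ if it meets
every directed path from $s_i$ to $t_i$. Its \emph{sparsity} is $c(F)/D(F)$,
where $D(F)$ is the total demand that it separates. Directed Sparsest-Cut asks
for a set of minimum sparsity, and Directed Multicut asks for a set of minimum
capacity that separates all pairs. The \emph{flow-cut gap} is the worst ratio of
the minimum sparsity to the maximum concurrent flow. Demands are \emph{uniform}
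if every ordered pair of distinct vertices has demand $1$.

For general digraphs the gap lies between $\widetilde{\Omega}(n^{1/7})$
\cite{CK} and $n^{1/3+o(1)}$ \cite{BS}. For treewidth $t$ it is $O(t\log n)$
\cite{AF}, improving on \cite{MSS}; see also \cite{SSS}. For planar digraphs the
bounds are as follows.

\begin{theorem}[{\cite[Theorems 1.1--1.3]{KS}}]\label{thm:gap}
In $n$-vertex planar digraphs the flow-cut gap is $O(\log^3 n)$, and it is
$O(\log^2 n)$ for uniform demands. Directed Sparsest-Cut has randomized
polynomial-time approximation algorithms with these ratios, and Directed Multicut
has one with ratio $O(\log^2 n)$.
\end{theorem}

\subsection{Quasimetric spaces and quasipartitions}

Let $G$ be a digraph with non-negative edge lengths $\ell$, and let $d_G$ be its
shortest-path quasimetric. Following \cite{MSS}, a \emph{quasipartition} is a
reflexive and transitive relation $R$ on $V(G)$. It is \emph{$\Delta$-bounded} if
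$d_G(x,y)\le\Delta$ for all $(x,y)\in R$. A random $\Delta$-bounded quasipartition
is \emph{$\beta$-Lipschitz} if $\Pr[(x,y)\notin R]\le\beta\, d_G(x,y)/\Delta$ for
all $x,y$. The main theorem of \cite{KS} is their Theorem 1.4, which we prove in
the following explicit form.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex planar digraph with non-negative edge lengths $\ell$, let
$\Delta>0$, and let $\beta=96(\lfloor\log_2 n\rfloor+1)^2$. One can sample in
polynomial time a set $F\subseteq E(G)$ with the following properties.
\begin{description}
\item{(1)} If $y$ is reachable from $x$ in $G\setminus F$, then
$d_G(x,y)\le\Delta$.
\item{(2)} Every edge $e$ satisfies $\Pr[e\in F]\le\beta\,\ell(e)/\Delta$.
\end{description}
Consequently, reachability in $G\setminus F$ is a $\Delta$-bounded,
$O(\log^2 n)$-Lipschitz random quasipartition of $(V(G),d_G)$.
\end{theorem}

Theorem \ref{thm:gap} follows by standard reductions, which we include in
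Appendix \ref{app:gap}.\footnote{The arXiv version of \cite{KS} also lists as a
consequence an embedding into directed $\ell_1$, with distance
$\|x-y\|_1+\|x\|_1-\|y\|_1$. We do not claim this, since it fails as stated. Under
that distance every closed tour is exactly as long as its reversal. On the
directed $n$-cycle with unit lengths the two tours around the cycle have lengths
$n$ and $n(n-1)$, which forces distortion at least $n-1$. Appendix \ref{app:gap}
gives distortion $O(\log^3 n)$ with non-negative combinations of $0$-$1$
quasimetrics as the target.}

\subsection{Overview of the proof}

As in \cite{KS}, we find a balanced separator made of directed paths of length
$O(\Delta)$, cut a few edges so that any surviving path through the separator has
nearby endpoints, and recurse. We change both of the ingredients.

\begin{description}
\item{\textbf{Cutting around a path.}}
Given a short directed path $Q$, each vertex uses binary search to look for the
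last vertex of $Q$ from which it can be reached within a short distance. The
meaning of ``short'' is drawn afresh in each round. We cut the edges along which
the answer decreases. Only edges near $Q$ are at risk, and a union bound over the
$O(\log n)$ rounds bounds the risk.

\item{\textbf{Finding the separator.}}
The separator may therefore consist of any number of short paths, provided that
each vertex is near only $O(1)$ of them. Join every vertex to a root by a walk
made of as few short directed paths as possible, each traversed in either
direction. By minimality, a vertex is near at most four paths of one walk. The
walks need not form a tree, but three of them still form a balanced separator.
\end{description}

\paragraph{Comparison to earlier proofs.}
The proof in \cite{KS} begins with a randomized version of Thorup's layering
\cite{Tho}. It contracts earlier layers to obtain rooted minors, applies the
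separator theorem of Lipton--Tarjan and Thorup \cite{LT,Tho} to them, and carves
balls with truncated exponential radii as in Bartal \cite{Bar}. The simplest proof
that we know of is due to Chekuri and Jain \cite{CJ}. It keeps the layers, the
contractions and the separator theorem, and uses the region growing lemma of
\cite{GVY} both between layers and along paths. It is deterministic and handles
node weights, which we do not consider. It yields a bound for Multicut, from which
a distribution is recovered by the duality argument of \cite{CV}.

The proof below has no layers and no contractions, and all of its distances are
measured in subgraphs of $G$. It constructs the distribution directly, with no
exponential radii or volume estimates. It also quotes no separator theorem, since
the one we need is proved in full.

\paragraph{Origin of the ideas.}
Recursing on separators while cutting in-balls and out-balls of uniform radius is
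due to M\'emoli, Sidiropoulos and Sridhar \cite{MSS}. Forcing surviving paths to
move monotonically along a separator path is from \cite{KS}. Counting short
directed paths of either orientation is the idea behind Thorup's layers
\cite{Tho}. Lemma \ref{lem:walks} is due to \cite{LT,Tho} when the walks are the
root paths of a spanning tree, and our proof of it adapts the coning argument
modulo $2$ from Gromov's overlap theorem \cite{Gro,Yeh}. Binary search with
perturbed comparisons is a familiar device in differential privacy \cite{BLR}.

\subsection{Organization}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:search} treats a single
path, and Section \ref{sec:sep} constructs the separator. Section \ref{sec:main}
combines the two to prove Theorem \ref{thm:main}.

\section{Notation and Preliminaries}\label{sec:prelim}

Throughout, we set
\[
\delta=\Delta/4 \qquad\text{and}\qquad b=\lfloor\log_2 n\rfloor+1,
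\]
so that $n<2^b$. Every digraph below has at most $n$ vertices. We write $\Hinv$ for
the digraph $H$ with all edges reversed. Components and connectivity always refer
to the underlying undirected graph. A set $X\subseteq V(H)$ is a \emph{balanced
separator} if every component of $H\setminus X$ has at most $|V(H)|/2$ vertices.

A directed path is \emph{short} if its length is at most $\delta$; a single vertex
is a short path. A vertex $x$ is \emph{near} a path $Q$ in $H$ if some short path
of $H$ joins $x$ and a vertex of $Q$, in either direction.

We use two textbook facts about planarity. One is the Jordan curve theorem. The
other is that a simple planar graph with at least four vertices can be extended,
by adding edges, to a triangulation of the sphere.

\section{Binary Search along a Directed Path}\label{sec:search}

Let $H$ be a digraph, not necessarily planar, and let $Q=q_1,\ldots,q_m$ be a short
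path in $H$. For $k\ge1$ and $v\in V(H)$, define
\[
f_k(v)=\min_{k\le i\le m} d_H(q_i,v),
\]
with $f_k(v)=\infty$ when $k>m$. For every edge $e=(u,v)$ we have
$f_k(v)\le f_k(u)+\ell(e)$.

\begin{description}
\item{\textbf{Procedure} $\Search(H,Q)$}
\item{\textbf{Step 1: Thresholds.}}
Draw $\rho_1,\ldots,\rho_b$ independently and uniformly from $[0,\delta)$.
\item{\textbf{Step 2: Labels.}}
Each vertex $v$ starts with label $\lambda(v)=0$. In round $t=1,\ldots,b$ it
\emph{tests} the index $k=\lambda(v)+2^{b-t}$. If $f_k(v)\le\rho_t$, the test
\emph{succeeds} and $\lambda(v)$ becomes $k$.
\item{\textbf{Step 3: Output.}}
Return the set $C$ of edges $(u,v)$ whose final labels satisfy
$\lambda(u)>\lambda(v)$.
\end{description}
Thus round $t$ decides the $t$-th most significant of the $b$ binary digits of the
label.

\begin{lemma}\label{lem:search}
The output $C$ of $\Search(H,Q)$ has the following properties.
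\begin{description}
\item{(1)} If $y$ is reachable from $q\in V(Q)$ in $H\setminus C$, then
$d_H(q,y)\le2\delta$.
\item{(2)} Every edge $e=(u,v)$ satisfies $\Pr[e\in C]\le b\,\ell(e)/\delta$. If
$u$ is not near $Q$, then $e\notin C$.
\end{description}
\end{lemma}

\begin{proof}
For (1), let $q=q_j$. We claim that $\lambda(q_j)\ge j$. Otherwise, at the first
binary digit where the two numbers differ, $j$ has a $1$ and $\lambda(q_j)$ has a
$0$. In that round $q_j$ failed a test of some index $k\le j$. This is impossible,
since $f_k(q_j)=0$.

Labels do not decrease along the edges of $H\setminus C$, so $k=\lambda(y)$ is at
least $j$. The last successful test of $y$ was of the index $k$, and hence
$d_H(q_i,y)\le\delta$ for some $i\ge k\ge j$. Following $Q$ from $q_j$ to $q_i$
gives $d_H(q_j,y)\le2\delta$.

For (2), let $k_t$ be the index that $u$ tests in round $t$. Suppose that $e\in C$,
and let $t$ be the first round in which $u$ and $v$ have different outcomes. Both
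test $k_t$ in this round, and it is $u$ that succeeds. Therefore
\[
f_{k_t}(u)\;\le\;\rho_t\;<\;f_{k_t}(v)\;\le\; f_{k_t}(u)+\ell(e).
\]
For each fixed $t$, the index $k_t$ depends only on $\rho_1,\ldots,\rho_{t-1}$, so
this event has probability at most $\ell(e)/\delta$. Summing over $t$ gives the
bound. If $u$ is not near $Q$, then all of its tests fail, so $\lambda(u)=0$ and
$e\notin C$.
\end{proof}

\section{Separators from Arbitrary Walks}\label{sec:sep}

The next lemma is the only place where planarity is used.

\begin{lemma}\label{lem:walks}
Let $H$ be an undirected planar graph and let $r\in V(H)$. For each vertex $v$, let
$W_v$ be any walk from $r$ to $v$. Then there are vertices $u,v,w$, not
necessarily distinct, such that $V(W_u\cup W_v\cup W_w)$ is a balanced separator.
\end{lemma}

\begin{proof}
The claim is trivial for at most three vertices. Loops and parallel edges play no
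role, and adding edges only makes separation harder. So we may assume that $H$ is a
triangulation of the sphere. Suppose that the claim fails. Then deleting the
vertices of any three or fewer of the walks leaves a unique component with more
than $|V(H)|/2$ vertices, which we call the \emph{giant}.

We work modulo $2$. For a coloring $\chi$ of the faces by $0$ and $1$, let
$\partial\chi$ be the set of edges whose two faces have different colors. The map
$\partial$ is linear, and it vanishes only on the two constant colorings. By the
Jordan curve theorem its image contains every cycle, and hence every closed walk,
with edges counted modulo $2$. So for each edge $uv$ there is a coloring
$\chi_{uv}$ with
\[
\partial\chi_{uv}=W_u+W_v+uv .
\]
No edge of this set touches the giant of $H\setminus V(W_u\cup W_v)$. As the giant
is connected, all faces incident to it have the same color. Exchanging the colors
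if necessary, we make this color $0$.

Let $\sigma$ be a face with vertices $u,v,w$, and let $\mathbf 1_\sigma$ be its
indicator. We claim that
\begin{equation}\label{eq:face}
\chi_{uv}+\chi_{vw}+\chi_{wu}=\mathbf 1_\sigma .
\end{equation}
Both sides have boundary $uv+vw+wu$, because each walk occurs twice on the left.
It thus suffices to check \eqref{eq:face} on a single face. Take a face incident to
the giant of $H\setminus V(W_u\cup W_v\cup W_w)$. This giant is contained in the
giants of all three pairs of walks, so the left side is $0$ there. The face is not
$\sigma$, because $u,v,w$ have been deleted, so the right side is $0$ as well.

Now sum \eqref{eq:face} over all faces $\sigma$. Every edge lies on two faces, so
the left sides sum to the constant $0$. The right sides sum to the constant $1$, a
contradiction.
\end{proof}

We apply the lemma to the following walks.

\begin{definition}[Zigzag]
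A \emph{zigzag} from $z_0$ to $z_p$ in a digraph is a sequence of short paths
$Q_1,\ldots,Q_p$, with $p\ge1$, in which $Q_i$ runs either from $z_{i-1}$ to $z_i$
or from $z_i$ to $z_{i-1}$. The paths $Q_i$ are its \emph{pieces}.
\end{definition}

\begin{lemma}\label{lem:sep}
Let $H$ be a connected planar digraph whose edges have length at most $\delta$. One
can compute in polynomial time a family ${\cal Q}$ of short paths in $H$ whose
vertices form a balanced separator, such that every vertex of $H$ is near at most
$12$ paths of ${\cal Q}$.
\end{lemma}

\begin{proof}
Fix a vertex $r$. For each $v$, let $W_v$ be a zigzag from $r$ to $v$ with the
fewest pieces. One exists because $H$ is connected and its edges are short. Each
$W_v$ traces a walk in the underlying undirected graph, so by Lemma
\ref{lem:walks} some three of them form a balanced separator. Let ${\cal Q}$ be the
family of their pieces.

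Suppose that $x$ is near the pieces $Q_i$ and $Q_j$ of one $W_v$, where $i<j$. Then
we can go from $z_{i-1}$ to $z_j$ with four pieces: a subpath of $Q_i$, a short path
between $Q_i$ and $x$, a short path between $x$ and $Q_j$, and a subpath of $Q_j$.
By minimality, $j-i+1\le4$. Hence $x$ is near at most four pieces of each of the
three zigzags.

The zigzags are found by breadth-first search from $r$ in the graph that joins $x$
and $y$ when $\min\{d_H(x,y),d_H(y,x)\}\le\delta$. Each has at most $n$ pieces. The
three zigzags are found by trying all triples.
\end{proof}

\section{Quasipartitioning a Planar Digraph}\label{sec:main}

Given $G$ and $\Delta$, the algorithm builds $F$ as follows.

\begin{description}
\item{\textbf{Step 1: Long edges.}}
Put every edge of length more than $\delta$ into $F$. Let $G_0$ be the digraph that
remains.

\item{\textbf{Step 2: Recursion.}}
Call $\Split(H)$ on every component $H$ of $G_0$. This call computes a family
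${\cal Q}$ for $H$ by Lemma \ref{lem:sep}. For each $Q\in{\cal Q}$, it adds to $F$
the edges returned by $\Search(H,Q)$, and the reversals of the edges returned by
$\Search(\Hinv,\Qinv)$. It then calls $\Split$ on every component of
$H\setminus\bigcup_{Q\in{\cal Q}}V(Q)$.
\end{description}
The edges added to $F$ in Step 2 are not removed from $H$, so the subgraphs and
paths in the recursion do not depend on the random choices.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (1), let $P$ be a path from $x$ to $y$ in $G\setminus F$. It lies in a component
of $G_0$. Consider the deepest call $\Split(H)$ with $P\subseteq H$. In this call
$P$ meets some $Q\in{\cal Q}$ at a vertex $q$, since otherwise $P$ would be passed
to a deeper call. Lemma \ref{lem:search}(1), applied in $H$ and in $\Hinv$, gives
$d_H(q,y)\le2\delta$ and $d_H(x,q)\le2\delta$. Thus $d_G(x,y)\le4\delta=\Delta$.

For (2), let $e=(u,v)$. If $\ell(e)>\delta$, the claimed bound exceeds $1$.
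Otherwise $e$ can be cut only in Step 2. The number of vertices at least halves at
each level of the recursion, and the subgraphs at one level are disjoint, so $e$
belongs to at most $b$ calls. In each of them, by Lemma \ref{lem:search}(2), $e$ can
be cut by $\Search(H,Q)$ only if $u$ is near $Q$, and by $\Search(\Hinv,\Qinv)$ only
if $v$ is near $Q$. By Lemma \ref{lem:sep} this leaves at most $24$ searches per
call. Hence
\[
\Pr[e\in F]\;\le\; b\cdot24\cdot\frac{b\,\ell(e)}{\delta}
\;=\;\beta\,\frac{\ell(e)}{\Delta}.
\]

Each call deletes at least one vertex, so there are at most $n$ calls, and each
takes polynomial time.\footnote{As in \cite{KS}, we allow real random numbers. To
use fair bits on rational input, scale $\delta$ and the lengths to integers, and
draw each $\rho_t$ from $\{0,\ldots,2^s-1\}$, where $\delta/2<2^s\le\delta$. This at
most doubles $\beta$.}

Finally, reachability in $G\setminus F$ is reflexive and transitive, and it is
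$\Delta$-bounded by (1). Let $d_G(x,y)$ be finite. If $x$ does not reach $y$ in
$G\setminus F$, then $F$ contains an edge of a fixed shortest path from $x$ to $y$.
By (2) and the union bound, this has probability at most
$\beta\,d_G(x,y)/\Delta$.
\end{proof}

\appendix

\section{From Quasipartitions to Flow-Cut Gaps}\label{app:gap}

The arguments in this appendix are standard \cite{LR,AAC,MSS}. They are not used in
the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
\emph{Multicut.} An optimal fractional multicut is a length function $\ell$ that
minimizes $\sum_e c(e)\ell(e)$ subject to $d_G(s_i,t_i)\ge1$ for all $i$. Theorem
\ref{thm:main} with $\Delta=1/2$ gives a multicut of expected capacity at most
$2\beta\sum_e c(e)\ell(e)$.

\medskip\noindent
\emph{General demands.} We may assume that every $s_i$ reaches $t_i$, as otherwise
the empty set has sparsity $0$. Let $\varphi$ be the maximum concurrent flow, which
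is a lower bound on every sparsity. The dual linear program gives lengths $\ell$,
with distances $d$, such that
\[
\sum_e c(e)\ell(e)=\varphi
\qquad\text{and}\qquad
\sum_i\dem(i)\,d(s_i,t_i)\ge1 .
\]
For $\Delta=2^j$ with $j\in\mathbb Z$, round all lengths that are at most $\Delta/n$
down to $0$, and let $F_\Delta$ be given by Theorem \ref{thm:main} for the rounded
lengths. Rounding shortens a path by less than $\Delta$, so $F_\Delta$ separates all
pairs at distance more than $2\Delta$. An edge $e$ is cut with probability $0$ when
$\Delta\ge n\ell(e)$, and at most $b$ scales satisfy $\ell(e)<\Delta<n\ell(e)$.
Hence
\begin{equation}\label{eq:scales}
\sum_\Delta\Delta\Pr[e\in F_\Delta]
\;\le\;\sum_{\Delta\le\ell(e)}\Delta+b\beta\,\ell(e)
\;\le\;(2+b\beta)\,\ell(e).
\end{equation}
For each $i$ with $d(s_i,t_i)>0$, take the largest scale below $d(s_i,t_i)/2$, which
is at least $d(s_i,t_i)/4$. Let $S$ be the set of these scales. Then
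$\sum_{\Delta\in S}\Delta\,D(F_\Delta)\ge1/4$ always holds, while
$\sum_{\Delta\in S}\Delta\,c(F_\Delta)$ has expectation at most $(2+b\beta)\varphi$
by \eqref{eq:scales}. So the sparsest of the sets $F_\Delta$ with $\Delta\in S$ has
expected sparsity at most $4(2+b\beta)\varphi=O(\log^3 n)\,\varphi$.

\medskip\noindent
\emph{Uniform demands.} Rescale so that $\sum_e c(e)\ell(e)=n^2\varphi$ and
$\sum_{u,v}d(u,v)\ge n^2$. If at least $n^2/4$ ordered pairs are at distance more
than $1/4$, then Theorem \ref{thm:main} with $\Delta=1/4$ gives expected sparsity at
most $16\beta\varphi$.

Otherwise, by averaging, there is a vertex $z$ for which the set
$K=\{v: d(z,v)\le1/4,\ d(v,z)\le1/4\}$ has more than $n/2$ vertices. Summing
$d(u,v)\le d(u,K)+1/2+d(K,v)$ over all pairs shows that $\sum_v d(K,v)$ or
$\sum_v d(v,K)$ is at least $n/4$. By symmetry, assume the former. For $t\ge0$, let
$C_t$ be the set of edges leaving $\{v:d(K,v)\le t\}$. Then
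\[
\int_0^\infty c(C_t)\,dt\le n^2\varphi
\qquad\text{and}\qquad
\int_0^\infty D(C_t)\,dt\ge|K|\sum_v d(K,v)\ge n^2/8 .
\]
So one of the at most $n$ distinct sets $C_t$ has sparsity at most $8\varphi$.
\end{proof}

The construction of the sets $F_\Delta$ applies to any lengths $\ell$. The function
$d'(x,y)=\sum_\Delta\Delta\Pr[F_\Delta\text{ separates }(x,y)]$ is a non-negative
combination of $0$-$1$ quasimetrics. The scales below $d(x,y)/2$ show that
$d'\ge d/2$, and summing \eqref{eq:scales} along a shortest path shows that
$d'\le(2+b\beta)\,d$. Thus $d'$ approximates $d$ with distortion $O(\log^3 n)$.

\end{document}
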